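\documentclass[11pt,hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{High-dimensional oriented percolation\\ has a random walk heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oriented percolation on $\Zd\times\Z_+$ with bond probabilities $pD$, where $D$ is any probability distribution for which $\sum_n n\norm{D^{*n}}_\infty$ is smaller than a universal constant.
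For every $0<p\le p_c$, we prove that the two-point function, with its exponential decay removed, is exactly a constant multiple of the Green function of a random walk in space-time.
This yields pointwise two-sided heat kernel estimates.
For spread-out models with $D(x)$ of order $|x|^{-d-\alpha}$, $0<\alpha<2$ and $d>2\alpha$, the critical two-point function is comparable to $\min\{n^{-d/\alpha},n|x|^{-d-\alpha}\}$, and its ratio to a random walk transition probability converges uniformly over all $x\in\Zd$.
For finite-range models we obtain Gaussian upper and lower bounds.
\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

Critical oriented percolation is expected to behave like branching random walk when the spatial dimension $d$ exceeds $4$, or exceeds $2\min\{\alpha,2\}$ when the bond probabilities decay like $|x|^{-d-\alpha}$.
For finite-range models with a small parameter, Nguyen and Yang \cite{NY93,NY95} used the lace expansion to prove the triangle condition and a central limit theorem for the two-point function $\varphi_n(x)$.
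For spread-out models, van der Hofstad and Slade \cite{HS02,HS03} showed that $\sup_x\varphi_n(x)$ has order $n^{-d/2}$ at criticality and proved a local limit theorem for averages over growing boxes.
Spatial moments were estimated by Sakai and Slade \cite{SS19}.
For long-range models, Chen and Sakai proved the triangle condition, convergence of the rescaled Fourier transform to that of a stable law, and asymptotics for fractional moments \cite{CS08,CS09,CS11}.

These results concern the Fourier transform, the moments, the local averages or the maximum of $\varphi_n$.
They leave open the size of the probability that the origin is connected to a given point $(x,n)$.
For unoriented percolation, the corresponding question was answered in \cite{HHS03,Hara08,CS15}, where the critical two-point function is shown to decay like a Green function.
In the oriented model the expected answer is a two-sided heat kernel estimate.
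To our knowledge, no such estimate has been proved for a critical oriented percolation model.

We prove these estimates by showing that the critical two-point function has an exact representation
\begin{equation}\label{eq:intro}
\varphi_n(x)=\gamma\,\P\bigl(\text{a random walk on $\Zd\times\Z_+$ visits }(x,n)\bigr),
\end{equation}
where $\gamma$ is a constant and the walk has a random starting point and i.i.d.\ steps.
There is no assumption on the symmetry, moments or regularity of the bond probabilities.
For the long-range model with $0<\alpha<2$, we deduce that
\begin{equation}\label{eq:intro2}
\varphi_n(x)\asymp\min\Bigl\{\frac1{n^{d/\alpha}},\frac n{|x|^{d+\alpha}}\Bigr\},
\end{equation}
together with an asymptotic formula whose relative error vanishes uniformly in $x$.
For finite-range models we deduce Gaussian bounds.
After the exponential decay in $n$ is removed, the bounds hold uniformly in $0<p\le p_c$.

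The closest precedent for \eqref{eq:intro} is due to Liu \cite{Liu25}, who represented the two-point functions of unoriented long-range models as random walk Green functions.
There, the signed lace expansion kernel is absorbed into the step distribution, whose heavy tail dominates it.
We also obtain positivity by domination.
However, a bond of oriented percolation has length one in time, so it cannot dominate any term of the expansion, and the dominating kernel has to be constructed.
Other random walk approaches to unoriented models in high dimensions are developed in \cite{DMPS26,Blan26}.

\smallskip\noindent\textbf{Notation.}
The sup norm of $x\in\Zd$ is $|x|$, and $\Z_+=\{0,1,\dots\}$.
The symbols $\vee$ and $\wedge$ denote maximum and minimum.
The relation $f\lesssim g$ stands for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.
The dependence of constants is specified where they are used.
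Convolution on $\Zd$ is denoted by $*$.
Convolution in space-time is denoted by $\star$, so that $(f\star g)_n=\sum_{i=0}^nf_i*g_{n-i}$, and its identity is $\delta$.
A function on $\Zd$ is \emph{symmetric} if it is invariant under $x\mapsto-x$.

\subsection{The model}

Let $d\ge1$, let $D$ be a probability distribution on $\Zd$, and let $0<p\le\norm D_\infty^{-1}$.
Each oriented bond from $(x,n)$ to $(y,n+1)$ is \emph{occupied} with probability $pD(y-x)$, independently of the others.
The \emph{two-point function} $\varphi_n(x)$ is the probability that an oriented path of occupied bonds leads from $(0,0)$ to $(x,n)$.
In particular, $\varphi_0(x)=\1_{x=0}$ and $\varphi_1=pD$.
A union bound gives
\begin{equation}\label{eq:sub}
\varphi_{m+n}\le\varphi_m*\varphi_n,\qquad \varphi_n\le p^nD^{*n}.
\end{equation}
The critical point is $p_c=\sup\{p:\sum_n\norm{\varphi_n}_1<\infty\}\ge1$.
By submultiplicativity we can define
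\begin{equation}\label{eq:tau}
z_p^{-1}=\lim_{n\to\infty}\norm{\varphi_n}_1^{1/n}=\inf_{n\ge1}\norm{\varphi_n}_1^{1/n},
\qquad \tau_n(x)=z_p^n\varphi_n(x).
\end{equation}
Then $\norm{\tau_n}_1\ge1$ for all $n$, and $z_p>1$ if and only if $\sum_n\norm{\varphi_n}_1<\infty$.

Our small parameter is
\begin{equation}
\Delta=\sum_{n=1}^\infty n\norm{D^{*n}}_\infty .
\end{equation}
By standard random walk estimates, $\Delta\to0$ for the nearest-neighbour distribution as $d\to\infty$, and for the uniform distribution on $\{|x|\le L\}$ as $L\to\infty$ with $d>4$ fixed.
To describe long-range models, given $0<\alpha<2$ and $L,t\ge1$, we set
\begin{equation}
q_t(x)=\frac1{L^dt^{d/\alpha}}\wedge\frac{tL^\alpha}{|x|^{d+\alpha}} .
\end{equation}

\begin{assumption}[Long-range model]\label{ass:D}
The distribution $D$ is symmetric, and there are $0<\alpha<2$ and $L,\Lambda\ge1$ such that $\Lambda^{-1}q_1(x)\le D(x)\le\Lambda q_1(x)$ for all $x\in\Zd$.
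\end{assumption}

Under Assumption~\ref{ass:D}, Proposition~\ref{prop:RW} below gives $\Delta=O(L^{-d})$ when $d>2\alpha$.

\subsection{Main results}

Given a probability distribution $F=(F_m(x))_{m\ge1,x\in\Zd}$, let $S=\sum_{k\ge0}F^{\star k}$ be its Green function.
Since time increases at every step, $S_n(x)$ is the probability that the walk with step distribution $F$, started at $(0,0)$, visits $(x,n)$.

\begin{theorem}\label{thm:main}
There is a universal constant $\Delta_0>0$ with the following property.
Let $d\ge1$ and let $D$ be any probability distribution on $\Zd$ with $\Delta\le\Delta_0$.
Then $z_{p_c}=1$.
For each $p\in(0,p_c]$, there are a probability distribution $F$ as above and functions $g_n\ge0$, with $g_0(x)=\1_{x=0}$, such that
\begin{equation}\label{eq:rep}
\tau=g\star S .
\end{equation}
The function $F_1$ is a multiple of $D$, and, with universal constants,
\begin{equation}\label{eq:small}
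\sum_{m\ge2}m\norm{F_m}_1+\sum_{n\ge1}\norm{g_n}_1=O(\Delta),
\qquad S_n(x)\le\tau_n(x)\le(1+O(\Delta))S_n(x).
\end{equation}
In addition,
\begin{equation}\label{eq:norms}
\norm{\tau_n}_1=1+O(\Delta),\qquad\norm{\tau_n}_\infty\le2\norm{D^{*\lceil n/2\rceil}}_\infty\qquad(n\ge1).
\end{equation}
If $D$ is symmetric, then so are all $F_m$ and $g_n$.
\end{theorem}

At $p_c$, equation \eqref{eq:rep} is \eqref{eq:intro}, with $\gamma=\sum_n\norm{g_n}_1$ and starting distribution $g/\gamma$.
The bounds \eqref{eq:norms} also show that the triangle diagram $\sum_{m,n,x}(\varphi_m*\varphi_n)(x)\varphi_{m+n}(x)$ is $1+O(\Delta)$ at $p_c$.
This extends the triangle condition of \cite{NY93,CS08} to step distributions with drift or with arbitrary tails.

The spatial marginal and the mean duration of a step are
\begin{equation}
P(x)=\sum_{m\ge1}F_m(x),\qquad\mu=\sum_{m\ge1}m\norm{F_m}_1 .
\end{equation}
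The next theorem contains \eqref{eq:intro2}.

\begin{theorem}\label{thm:LR}
Let $D$ obey Assumption~\ref{ass:D} with $d>2\alpha$ and $L\ge L_0(d,\alpha,\Lambda)$.
Then
\begin{equation}\label{eq:LR}
\tau_n(x)\asymp q_n(x)\qquad(0<p\le p_c,\ n\ge1,\ x\in\Zd),
\end{equation}
and $\gamma$, $\mu$ and $P(x)/D(x)$ are all $1+O(L^{-d})$, with constants depending only on $d,\alpha,\Lambda$.
Moreover, for each $p\in(0,p_c]$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\ \sup_{x\in\Zd}\ \biggl|\frac{\tau_n(x)}{P^{*\lfloor n/\mu\rfloor}(x)}-\frac\gamma\mu\biggr|=0 .
\end{equation}
\end{theorem}

Formula \eqref{eq:ratio} is a local limit theorem when $|x|\lesssim n^{1/\alpha}$, and a sharp large deviation estimate for larger $x$.
It does not require $D$ to lie in the domain of attraction of a stable law.

For finite-range models there may be a parity constraint.
Let $\Gamma$ be the subgroup generated by the support of $D*D$.
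For symmetric $D$, the support of $D^{*n}$ lies in a single coset $\Gamma_n$ of $\Gamma$, and $\tau_n$ vanishes outside $\Gamma_n$.

\begin{theorem}\label{thm:FR}
Let $D$ be symmetric and supported in $\{|x|\le L\}$, with $\Delta\le\Delta_0$.
For all $p\in(0,p_c]$, $n\ge1$ and $x\in\Zd$,
\begin{equation}\label{eq:FRup}
\tau_n(x)\le8\norm{D^{*\lceil n/5\rceil}}_\infty\exp\Bigl\{-\frac{|x|^2}{16L^2n}\Bigr\}.
\end{equation}
If the support of $D$ generates $\Zd$, there are $c,C>0$ depending only on $D$ such that
\begin{equation}\label{eq:FR}
cn^{-d/2}e^{-C|x|^2/n}\le\tau_n(x)\le Cn^{-d/2}e^{-c|x|^2/n}
\qquad(n\ge C,\ x\in\Gamma_n,\ |x|\le cn).
\end{equation}
\end{theorem}

Summing over time gives the expected number of vertices of the critical cluster that lie above a given site.

\begin{corollary}
Let $p=p_c$.
Under the hypotheses of Theorem~\ref{thm:LR}, $\sum_{n\ge1}\varphi_n(x)\asymp L^{-\alpha}(|x|\vee L)^{\alpha-d}$.
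Under the hypotheses of \eqref{eq:FR}, $\sum_{n\ge1}\varphi_n(x)\asymp|x|^{2-d}$ for large $|x|$.
\end{corollary}

\begin{proof}
We have $\varphi_n=\tau_n$ at $p_c$.
For the first claim, sum \eqref{eq:LR} separately over $n\le(|x|/L)^\alpha$ and over larger $n$.
For the second, sum \eqref{eq:FRup} over all $n$, and sum the lower bound of \eqref{eq:FR} over those $n\in[|x|^2,2|x|^2]$ with $x\in\Gamma_n$.
\end{proof}

All our results require $\Delta$ to be small.
For long-range models with $\alpha\ge2$ and small $\Delta$, Theorem~\ref{thm:main} applies, but we do not derive off-diagonal estimates.

\subsection{Lace expansion}

We use a form of the lace expansion \cite{BS85,NY93}; see \cite{Slad06} for background.
Define functions $K_j$ recursively by
\begin{equation}\label{eq:lace}
\tau_n=\sum_{j=1}^nK_j*\tau_{n-j}\qquad(n\ge1),
\end{equation}
that is, by $(\delta-K)\star\tau=\delta$.
Then $K_1=\tau_1$ is a multiple of $D$.
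Equation \eqref{eq:lace} would be a renewal equation if $K$ were nonnegative, but already $K_2=\tau_2-\tau_1*\tau_1\le0$.
In place of the usual diagrammatic bounds, we prove the pointwise relative bounds
\begin{equation}\label{eq:relative}
\tau_m*\tau_n\le2\tau_{m+n},\qquad|K_j|\le a_j\tau_j\quad(j\ge2),\qquad\sum_{j\ge2}ja_j=O(\Delta).
\end{equation}
They are obtained by expanding along the lexicographically first occupied path.
Ordering the paths is a familiar way to avoid overcounting; see for example \cite{HSa05}.

\subsection{Strategy of proof}\label{sec:strategy}

We multiply $\delta-K$ by a nonnegative function, chosen so that the product is $\delta$ minus a nonnegative kernel.
Let $f$ be a probability distribution on $\{1,2,\dots\}$, and put
\begin{equation}\label{eq:g}
r_n=\sum_{i>n}f_i,\qquad g_n=r_n\tau_n,\qquad\delta-F=(\delta-K)\star g .
\end{equation}
Then $F_0=0$ and $(\delta-F)\star\tau=g$, which gives \eqref{eq:rep}.
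By \eqref{eq:lace}, for $n\ge1$,
\begin{align}
F_n&=\sum_{j=1}^n(r_{n-j}-r_n)\,K_j*\tau_{n-j}\nonumber\\
&=f_n\,\tau_1*\tau_{n-1}+\sum_{j=2}^n\Bigl(\sum_{i=n-j+1}^nf_i\Bigr)K_j*\tau_{n-j}.\label{eq:F}
\end{align}
The first term is at least $f_n\tau_n$.
By \eqref{eq:relative}, every other term is bounded by a multiple of the same function $\tau_n$.
Positivity of $F$ therefore reduces to a system of inequalities for the numbers $f_n$, with no spatial variable.
We solve it with $f$ of finite mean and $f_1$ close to $1$.

As a result, the walk spends most of its time making ordinary $D$-steps.
The first bound of \eqref{eq:relative} shows that this remains true when the walk is conditioned to visit any given point.
The longer steps are bounded in terms of $\tau$ at earlier times, so the heat kernel estimates follow by induction on $n$.

\begin{remark}
Deducing the signs of the coefficients of a reciprocal series from a comparison of consecutive terms goes back to Kaluza \cite{Kalu28}.
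The extraction of an exact renewal structure from weights with summable memory is known for chains of infinite order \cite{CFF02}, and it is used in Ornstein--Zernike theory in \cite{OV18}.
In the latter setting the model is subcritical and the memory decays exponentially.
At criticality, summability of the memory is part of what must be proved.
\end{remark}

Section~\ref{sec:RW} contains the random walk estimates needed for the long-range model.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which does not depend on Section~\ref{sec:RW}.
Theorems~\ref{thm:LR} and~\ref{thm:FR} are proved in Section~\ref{sec:HK}.

\section{Random walk estimates}\label{sec:RW}

Fix $0<\alpha<2$ and $L\ge1$.
We will use the elementary facts
\begin{equation}\label{eq:q}
t^{-d/\alpha}q_1\le q_t\le tq_1,\qquad\norm{q_t}_1\asymp1,\qquad q_t*q_t\lesssim q_t,\qquad q_s\asymp q_t\ \text{ if }s\asymp t .
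\end{equation}
A \emph{family} is a finite collection of independent symmetric $\Zd$-valued random variables $X_i$.
It has \emph{weight} at most $t$ if $\P(X_i=x)\le t_iq_1(x)$ for all $i$ and $x$, for some numbers $t_i$ with $\sum_it_i\le t$.
For identically distributed variables, estimates of the following type appear in \cite{BL02,CS15}.

\begin{proposition}\label{prop:RW}
Let $\Lambda,n\ge1$.
Suppose that a family has weight at most $\Lambda n$, and that at least $n/\Lambda$ of its members have a law between $\Lambda^{-1}q_1$ and $\Lambda q_1$.
Then its sum $Y$ satisfies $\P(Y=x)\asymp q_n(x)$ for all $x\in\Zd$, with constants depending only on $d,\alpha,\Lambda$.
\end{proposition}

\begin{proof}
Choose $N=\lceil n/\Lambda\rceil$ members that obey the two-sided bound, and call them \emph{regular}.
Let $R=Ln^{1/\alpha}$.
For $r\ge L$, the bound on the weight gives
\begin{equation}\label{eq:trunc}
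\sum_i\P(|X_i|>r)\lesssim(R/r)^\alpha,\qquad\sum_i\E\bigl[|X_i|^2;|X_i|\le r\bigr]\lesssim r^2(R/r)^\alpha .
\end{equation}
By truncation, symmetry and Chebyshev's inequality, the sum of any subfamily has norm greater than $r$ with probability $O((R/r)^\alpha)$.

Let $\nu_j$ be the uniform distribution on $\{|x|\le2^jL\}$.
Since $\sum_{j\ge0}2^{-\alpha j}\nu_j\lesssim q_1$, there is a $\theta\in(0,1)$ such that the law of each regular variable is $\sum_j\theta2^{-\alpha j}\nu_j$ plus a nonnegative remainder.
We view this law as a mixture, and say that the variable has \emph{type} $j$ when it is sampled from $\nu_j$.

\smallskip\noindent\emph{Lower bound.}
Let $j$ be minimal with $r=2^jL\ge C_1(|x|\vee R)$, where $C_1\ge2$ is a large constant.
For regular $X_i$, let $E_i$ be the event that $X_i$ is the only regular variable of type $j$.
These events are disjoint, and
\[
\P(E_i,\,Y=x)\gtrsim2^{-\alpha j}r^{-d}\,\P\bigl(\text{no other regular variable has type $j$},\ |Y-X_i|\le r/2\bigr).
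\]
The last probability is $1-O((R/r)^\alpha)\ge\frac12$.
Summation over $i$ gives $\P(Y=x)\gtrsim nL^\alpha r^{-d-\alpha}\gtrsim q_n(x)$.

\smallskip\noindent\emph{Upper bound.}
Among $N'\ge1$ regular variables, the largest type equals $j$ with probability at most $\exp\{-\theta N'2^{-\alpha(j+1)}\}$.
Hence the law of their sum is bounded everywhere by a constant multiple of
\begin{equation}\label{eq:ondiag}
L^{-d}(1-\theta)^{N'-1}+\sum_{j\ge0}(2^jL)^{-d}\exp\{-\theta N'2^{-\alpha(j+1)}\}\lesssim L^{-d}(N')^{-d/\alpha},
\end{equation}
where the first term accounts for the case that no variable has a type.
Put $b=4(d+\alpha)/\alpha$.
Taking $N'=N$ proves the upper bound for $|x|\le bR$.

Now let $|x|>bR$ and $r=|x|/b$.
The event that $Y=x$ and some $|X_i|>r$ has probability at most $\Lambda n\sup_{|y|>r}q_1(y)\lesssim q_n(x)$.
To treat the other case, let $e$ be a signed coordinate vector with $x\cdot e=|x|$, and define $\lambda>0$ by $e^{2\lambda r}=(r/R)^\alpha$.
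For any subfamily $I$ with sum $Y_I$, symmetry and \eqref{eq:trunc} give
\[
\E\bigl[e^{\lambda Y_I\cdot e};\ |X_i|\le r\text{ for all }i\in I\bigr]
\le\exp\bigl\{C(\lambda r)^2e^{\lambda r}(R/r)^\alpha\bigr\}\lesssim1 .
\]
Therefore
\begin{equation}\label{eq:cheb}
\P\bigl(Y_I\cdot e\ge|x|/2,\ |X_i|\le r\text{ for all }i\in I\bigr)\lesssim e^{-\lambda|x|/2}=(R/r)^{d+\alpha}.
\end{equation}
Split the family into two parts, the first consisting of $\lceil N/2\rceil$ regular variables.
If $Y=x$ and all $|X_i|\le r$, then the event in \eqref{eq:cheb} occurs for one of the parts.
The other part contains at least $N/3$ regular variables.
(When $N=1$, the event cannot occur for the first part, because $r<|x|/2$.)
We apply \eqref{eq:ondiag} to that other part and obtain the bound $O(R^{-d}(R/r)^{d+\alpha})=O(q_n(x))$.
\end{proof}

The next lemma says that a family of small weight has a small relative effect at every point.

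\begin{lemma}\label{lem:stable}
Let $D$ obey Assumption~\ref{ass:D}, and fix $C_0\ge1$.
Let $V$ be the law of the sum of a family of weight at most $C_0n$, at least $n/4$ of whose members have law $D$.
Let $W$ be the law of the sum of a family of weight at most $C_0\eps n$.
If $\eps>0$ is small and $n\ge1/\eps$, then
\begin{equation}
|V*W-V|\lesssim\eps^{\alpha/(d+2\alpha)}q_n,
\end{equation}
with a constant depending only on $D$ and $C_0$.
\end{lemma}

\begin{proof}
Let $\rho=\eps^{\alpha/(d+2\alpha)}\in[\eps,\frac18]$ and $j=\lfloor\rho n\rfloor\ge\rho n/2$.
Write $V=V'*D^{*j}$ and $H=D^{*j}*W-D^{*j}$, so that $V*W-V=V'*H$.
Proposition~\ref{prop:RW} gives $V'\lesssim q_n$ and
\begin{equation}\label{eq:H1}
|H(x)|\lesssim q_j(x)\lesssim\rho n|x|^{-d-\alpha}.
\end{equation}

For $k\in[-\pi,\pi]^d$ we have $\sum_xq_1(x)(1-\cos(k\cdot x))\asymp|k|^\alpha$.
It follows that the Fourier transforms satisfy $|1-\hat W(k)|\lesssim\eps n|k|^\alpha$ and $1-\hat D(k)\gtrsim|k|^\alpha$.
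Since also $1+\hat D(k)\ge2D(0)>0$, we have $|\hat D(k)|\le e^{-c|k|^\alpha}$.
By Fourier inversion,
\begin{equation}\label{eq:H2}
\norm H_\infty\lesssim\eps n\int|k|^\alpha e^{-cj|k|^\alpha}dk\lesssim\eps\rho^{-1-d/\alpha}n^{-d/\alpha}=\rho n^{-d/\alpha}.
\end{equation}
Together, \eqref{eq:H1} and \eqref{eq:H2} give $|H|\lesssim\rho q_n$, and the lemma follows from $q_n*q_n\lesssim q_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $D$ is arbitrary and all constants are universal.

\subsection{Bootstrap argument}

We use the usual continuity argument (see \cite{Slad06}), applied to the function
\begin{equation}
U=U(p)=\sum_{n\ge1}nu_n,\qquad u_n=\norm{\varphi_n}_\infty .
\end{equation}
Note that $U$ is defined in terms of $\varphi$, not $\tau$.
The input from percolation is the following proposition, which is proved in Section~\ref{sec:lace}.

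\begin{proposition}[Lace expansion]\label{prop:lace}
Suppose $U\le\frac1{12}$. Then
\begin{equation}\label{eq:quasi}
\tau_{m+n}\le\tau_m*\tau_n\le(1-U)^{-1}\tau_{m+n}\qquad(m,n\ge0),
\end{equation}
and there are numbers $a_n\ge0$ such that
\begin{equation}\label{eq:K}
|K_n|\le a_n\tau_n\quad(n\ge2),\qquad\sum_{n\ge2}na_n\le3U .
\end{equation}
\end{proposition}

By \eqref{eq:quasi}, the sequence $(1-U)\norm{\tau_n}_1$ is supermultiplicative.
Its exponential growth rate is zero by \eqref{eq:tau}, so
\begin{equation}\label{eq:mass}
1\le\norm{\tau_n}_1\le(1-U)^{-1}\le2 .
\end{equation}
We can now choose the distribution $f$ of Section~\ref{sec:strategy}.

\begin{proposition}\label{prop:F}
Suppose $U\le\frac1{48}$.
There is a probability distribution $f$ on $\{1,2,\dots\}$ with
\begin{equation}\label{eq:f}
\sum_{n\ge1}r_n\le\sum_{n\ge2}nf_n\le48U,
\end{equation}
for which the kernel $F$ of \eqref{eq:g} is a probability distribution and satisfies
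\begin{equation}\label{eq:Fbounds}
F_1=f_1\tau_1,\qquad\tfrac12f_n\tau_n\le F_n\le3f_n\tau_n\quad(n\ge1).
\end{equation}
\end{proposition}

\begin{proof}
On sequences $h=(h_n)_{n\ge1}$ with norm $\norm h=\sum_nn|h_n|$, define the positive operator
\begin{equation}
(Th)_n=4\sum_{j=2}^na_j\sum_{i=n-j+1}^nh_i .
\end{equation}
The product $a_jh_i$ occurs in $(Th)_n$ exactly when $i\vee j\le n<i+j$.
There are $i\wedge j$ such values of $n$, each at most $2(i\vee j)$, so their sum is at most $2ij$.
Thus $\norm T\le8\sum_jja_j\le24U\le\frac12$.

Let $e_1=(1,0,0,\dots)$ and $h=\sum_{k\ge0}T^ke_1$.
Then $h\ge0$, $h_1=1$, $\sum_{n\ge2}nh_n\le48U$, and $h_n=(Th)_n$ for $n\ge2$.
We take $f=h/\sum_nh_n$.
Since $\sum_{n\ge1}r_n=\sum_n(n-1)f_n$, this gives \eqref{eq:f}.

By \eqref{eq:quasi}, the first term of \eqref{eq:F} lies between $f_n\tau_n$ and $2f_n\tau_n$.
For $n=1$ it is the only term.
For $n\ge2$, we have $|K_j*\tau_{n-j}|\le2a_j\tau_n$ by \eqref{eq:quasi} and \eqref{eq:K}.
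The sum over $j\ge2$ in \eqref{eq:F} is therefore at most $\frac12(Tf)_n\tau_n=\frac12f_n\tau_n$ in absolute value.
This proves \eqref{eq:Fbounds}.

Finally, for $0<s<1$, the identity $(\delta-F)\star\tau=g$ gives
\[
\Bigl(1-\sum_n\norm{F_n}_1s^n\Bigr)\sum_n\norm{\tau_n}_1s^n=\sum_n\norm{g_n}_1s^n .
\]
As $s\uparrow1$, the right-hand side stays bounded by \eqref{eq:mass} and \eqref{eq:f}, while $\sum_n\norm{\tau_n}_1s^n\to\infty$.
Hence $\sum_n\norm{F_n}_1=1$.
\end{proof}

Let $\kappa_m=\norm{F_m}_1$ be the probability that a step has duration $m$.
When $\kappa_m>0$, let $B_m=F_m/\kappa_m$ be the conditional law of its displacement.
Durations with $\kappa_m=0$ are ignored from now on.
By \eqref{eq:mass} and \eqref{eq:Fbounds},
\begin{equation}\label{eq:B}
\tfrac12f_m\le\kappa_m\le6f_m,\qquad B_1=D,\qquad B_m\le6\tau_m .
\end{equation}
Since $\tau=g\star S$ and $g\ge\delta$, we have $S\le\tau$.
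With \eqref{eq:quasi}, this gives the pointwise bounds
\begin{equation}\label{eq:insert}
g_i*S_{n-i}\le2r_i\tau_n,\qquad\sum_{i+j=n-m}\tau_i*F_m*S_j\le12nf_m\tau_n\qquad(1\le m\le n).
\end{equation}
They control the starting time and the number of steps of duration $m$, for the walk conditioned to visit a given point.

\begin{lemma}[Bootstrap]\label{lem:boot}
Let $\Delta\le\Delta_0$ with $\Delta_0$ sufficiently small, and suppose $U(p)\le9\Delta$.
Then, for each $n\ge1$,
\begin{equation}\label{eq:Q}
\tfrac12Q_n\le\tau_n\le2Q_n,
\end{equation}
where $Q_n$ is a convex combination of probability distributions of the form
\begin{equation}\label{eq:comp}
D^{*j}*B_{m_1}*\dots*B_{m_l},\qquad l\ge0,\quad m_i\ge2,\quad n-j=\sum_{i=1}^lm_i\le\sqrt\Delta\,n .
\end{equation}
If also $p<p_c$, then $U(p)\le8\Delta$.
\end{lemma}

\begin{proof}
The function $S_n$ is the sum of $F_{m_1}*\dots*F_{m_k}$ over all compositions $(m_1,\dots,m_k)$ of $n$.
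Let $S_n'$ be the contribution of the compositions whose parts of size at least $2$ add up to at most $\sqrt\Delta\,n$.
By Markov's inequality, \eqref{eq:insert} and \eqref{eq:f},
\begin{align}
0\le S_n-S_n'&\le\frac1{\sqrt\Delta\,n}\sum_{m=2}^nm\sum_{i+j=n-m}S_i*F_m*S_j\le\frac{576\,U}{\sqrt\Delta}\tau_n,\\
0\le\tau_n-S_n&=\sum_{i=1}^ng_i*S_{n-i}\le96\,U\tau_n .\label{eq:tauS}
\end{align}
For small $\Delta_0$, we conclude that $S_n'\le\tau_n\le2S_n'$.
In particular $\frac12\le\norm{S_n'}_1\le1$, where the upper bound holds because $\norm{S_n}_1$ is a probability.
Then $Q_n=S_n'/\norm{S_n'}_1$ has the required form and satisfies \eqref{eq:Q}.

In \eqref{eq:comp} we have $j\ge n/2$, so
\begin{equation}\label{eq:sup}
\norm{\tau_n}_\infty\le2\norm{D^{*\lceil n/2\rceil}}_\infty .
\end{equation}
If $p<p_c$, then $\varphi_n\le\tau_n$, and therefore $U\le2\sum_{j\ge1}(4j-1)\norm{D^{*j}}_\infty\le8\Delta$.
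\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $\Delta_0\le24^{-2}$ small enough for Lemma~\ref{lem:boot}.
For $p<p'$, a configuration at $p$ is obtained from one at $p'$ by retaining each occupied bond with probability $p/p'$.
Showing the parameter explicitly, we get
\[
(p/p')^n\varphi_n(x;p')\le\varphi_n(x;p)\le\varphi_n(x;p').
\]
Thus $u_n$ and $\norm{\varphi_n}_1$ are continuous and increasing in $p$.
They decay exponentially in $n$ when $p<p_c$, so $U$ is continuous on $(0,p_c)$.
By \eqref{eq:sub}, $U(p)\le\Delta$ for $p\le1$.
By Lemma~\ref{lem:boot}, $U$ avoids the interval $(8\Delta,9\Delta]$ on $(0,p_c)$.
Hence $U\le8\Delta$ on $(0,p_c)$, and also at $p_c$ by monotone convergence.

Proposition~\ref{prop:F} and Lemma~\ref{lem:boot} now apply to every $p\in(0,p_c]$.
The representation \eqref{eq:rep} follows from \eqref{eq:g}.
The bounds \eqref{eq:small} follow from \eqref{eq:mass}, \eqref{eq:f}, \eqref{eq:B} and \eqref{eq:tauS}, and \eqref{eq:norms} follows from \eqref{eq:mass} and \eqref{eq:sup}.
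If $D$ is symmetric, then so is each $\tau_n$, and hence so are $K_n$, $g_n$ and $F_n$.

It remains to show that $z_{p_c}=1$.
For $p<p_c$, \eqref{eq:mass} gives $\norm{\varphi_n}_1\le2$, and this extends to $p_c$ by continuity.
Thus $z_{p_c}\ge1$, and the case $n=1$ gives $p_c\le2<\norm D_\infty^{-1}$.
If $z_{p_c}>1$, then $\norm{\varphi_n}_1<1$ for some $n$ at $p_c$.
The same inequality then holds for some $p>p_c$, which contradicts the definition of $p_c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lace}}\label{sec:lace}

We use two standard inequalities for independent percolation \cite[Chapter~2]{Grim99}.
By the Harris inequality, two decreasing events are positively correlated, and an increasing and a decreasing event are negatively correlated.
By the BK inequality, the probability that several increasing events occur on disjoint finite sets of bonds is at most the product of their probabilities.

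Fix a total order $\prec$ on $\Zd$.
A \emph{path} $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_0=0$ is identified with the bonds from $(\omega_{i-1},i-1)$ to $(\omega_i,i)$.
Paths are ordered lexicographically by their steps.
Given $\omega$ and $0\le s<t\le n$ with $t\ge s+2$, let $A_{st}$ be the event that there is an occupied path $\eta$ from $(\omega_s,s)$ to $(\omega_t,t)$ with
\begin{equation}
\eta_{s+1}-\omega_s\prec\omega_{s+1}-\omega_s,\qquad\eta_i\ne\omega_i\quad(s<i<t).
\end{equation}
We call $\eta$ a \emph{detour} over $(s,t)$.
The event $A_{st}$ is increasing and has probability at most $u_{t-s}$.
It depends only on bonds between times $s$ and $t$ that do not belong to $\omega$.
Let
\begin{equation}
w[a,b]=\P\bigl(\text{no $A_{st}$ with $a\le s<t\le b$ occurs}\bigr),\qquad
W(\omega)=\prod_{i=1}^nz_ppD(\omega_i-\omega_{i-1}).
\end{equation}
By translation invariance, $w[a,b]$ depends only on the steps of $\omega$ between times $a$ and $b$.

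Almost surely there are finitely many occupied $n$-step paths from the origin.
If some of them end at $x$, then exactly one of these comes first.
An occupied path $\omega$ comes first if and only if it has no detour.
Indeed, a detour produces an earlier path, and an earlier path contains a detour between its first departure from $\omega$ and its next return.
Therefore
\begin{equation}\label{eq:path}
\tau_n(x)=\sum_{\omega:\,\omega_n=x}W(\omega)\,w[0,n].
\end{equation}

\begin{proof}[Proof of \eqref{eq:quasi}]
The first inequality is \eqref{eq:sub}.
For the second, let $a\le c\le b$.
The probability that some $A_{st}$ with $s<c<t$ occurs is at most $\sum_m(m-1)u_m\le U$.
By the Harris inequality,
\begin{equation}\label{eq:w}
w[a,b]\ge(1-U)\,w[a,c]\,w[c,b].
\end{equation}
We insert this into \eqref{eq:path} and sum over the two parts of the path.
\end{proof}

\begin{proof}[Proof of \eqref{eq:K}]
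Let $n\ge2$.
The solution of \eqref{eq:lace} is $K_n=\sum(-1)^{k-1}\tau_{m_1}*\dots*\tau_{m_k}$, where the sum is over compositions $(m_1,\dots,m_k)$ of $n$.
A composition corresponds to a set $C\subset\{1,\dots,n-1\}$ of cut times.
For a fixed path, detours within different pieces depend on disjoint sets of bonds.
Thus \eqref{eq:path} gives
\begin{equation}\label{eq:Kpath}
K_n(x)=\sum_{\omega:\,\omega_n=x}W(\omega)\,\E\chi,\qquad
\chi=\sum_C(-1)^{|C|}\,\1\{C\cap(s,t)\ne\varnothing\text{ whenever $A_{st}$ occurs}\}.
\end{equation}

Call $(s,t)$ \emph{minimal} if $A_{st}$ occurs and there is no detour over a proper subinterval.
By Lemma~\ref{lem:euler}, $|\chi|\le1$, and $\chi=0$ unless the minimal intervals cover $\{1,\dots,n-1\}$.
When they do, we list them from left to right and obtain a sequence $(s_i,t_i)_{i=1}^N$ with $t_i-s_i\ge2$ and
\begin{equation}\label{eq:chain}
0=s_1<\dots<s_N,\qquad t_1<\dots<t_N=n,\qquad s_{i+1}<t_i\quad(i<N).
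\end{equation}
We call any such sequence a \emph{chain}.
Suppose that the intervals of a given chain are all minimal.
This has two consequences.

First, any detours $\eta^i$ over the intervals $(s_i,t_i)$ are bond-disjoint.
To see this, suppose that $i<j$ and that $\eta^i$ and $\eta^j$ share a bond from time $r$ to time $r+1$.
Then $s_i<s_j\le r<t_i$, so $\eta^j_r=\eta^i_r\ne\omega_r$, which forces $r>s_j$.
Following $\eta^j$ until time $r$ and $\eta^i$ afterwards gives a detour over $(s_j,t_i)$.
This contradicts the minimality of $(s_i,t_i)$.

Second, there is no detour within any of the $N+1$ intervals
\[
[0,1],\quad[1,t_1],\quad[t_1,t_2],\quad\dots,\quad[t_{N-1},t_N],
\]
because each is a proper subinterval of some $[s_i,t_i]$.
The absence of such detours is a decreasing event.
By independence and $N$ applications of \eqref{eq:w}, its probability is at most $2^Nw[0,n]$.

The Harris and BK inequalities now give $\E|\chi|\le a_nw[0,n]$, where
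\begin{equation}
a_n=\sum_{\text{chains}}\ \prod_{i=1}^N2u_{t_i-s_i}.
\end{equation}
By \eqref{eq:path} and \eqref{eq:Kpath}, it follows that $|K_n|\le a_n\tau_n$.

To estimate $\sum_nna_n$, write $m_i=t_i-s_i$, so that $n\le\sum_im_i$.
A chain is determined by these lengths and by the overlaps $t_j-s_{j+1}\in[1,m_j\wedge m_{j+1}]$.
For each $i$, the number of chains with given lengths is therefore at most $\prod_{j\ne i}m_j$.
Hence, for $U\le\frac1{12}$,
\[
\sum_{n\ge2}na_n\le\sum_{N\ge1}N\Bigl(\sum_m2mu_m\Bigr)^N\le\frac{2U}{(1-2U)^2}\le3U.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:LR} and~\ref{thm:FR}}\label{sec:HK}

\subsection{Long-range models}

\begin{proof}[Proof of Theorem~\ref{thm:LR}, except for \eqref{eq:ratio}]
Proposition~\ref{prop:RW} gives $D^{*n}\asymp q_n$.
Since $d>2\alpha$, we have $\Delta\lesssim L^{-d}$, and Theorem~\ref{thm:main} applies for large $L$.
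Let $C_*$ be the two-sided constant of Proposition~\ref{prop:RW} with $2\Lambda$ in place of $\Lambda$.
We take $L$ large enough that $12C_*\sqrt\Delta\le1$, and prove by induction that
\begin{equation}\label{eq:induct}
(2C_*)^{-1}q_n\le\tau_n\le2C_*q_n .
\end{equation}

Suppose this holds at all times $1\le m<n$; for $n=1$ there is nothing to assume.
By \eqref{eq:B} and \eqref{eq:q}, $B_m\le12C_*mq_1$ for $m<n$.
Each distribution in \eqref{eq:comp} is thus the law of the sum of a family of weight at most $\Lambda n+12C_*\sqrt\Delta\,n\le2\Lambda n$.
At least $n/2$ members of this family have law $D$.
Proposition~\ref{prop:RW} gives $C_*^{-1}q_n\le Q_n\le C_*q_n$, and \eqref{eq:induct} follows from \eqref{eq:Q}.

The estimates on $\gamma$ and $\mu$ follow from \eqref{eq:small}.
Also, by \eqref{eq:f}, \eqref{eq:Fbounds} and \eqref{eq:induct},
\[
|P-D|\le(1-\kappa_1)D+\sum_{m\ge2}F_m\lesssim\sum_{m\ge2}mf_m\,q_1\lesssim L^{-d}D.\qedhere
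\]
\end{proof}

For \eqref{eq:ratio}, we show that typical sequences of durations contain a fixed collection of steps that fills most of the available time.
Lemma~\ref{lem:stable} then allows us to discard the other steps.

\begin{proof}[Proof of \eqref{eq:ratio}]
Fix $p$ and a small $\eps>0$, and let $\rho=\eps^{\alpha/(d+2\alpha)}$.
Implicit constants may depend on $D$ but not on $\eps$, $n$ or $x$, and $n$ is large depending on $\eps$ and $p$.
Choose $m_0$ with $\sum_{m>m_0}mf_m\le\eps^2$.
Let $k=\lfloor n/\mu\rfloor$ and
\begin{equation}
n_m=\lfloor(1-4\eps)\kappa_mk\rfloor,\qquad V=B_1^{*n_1}*\dots*B_{m_0}^{*n_{m_0}} .
\end{equation}
Then $n_1\ge n/4$ and $(1-5\eps)n\le\sum_{m\le m_0}mn_m\le n$.
Since $B_m\lesssim mq_1$, the law $V$ satisfies the hypothesis of Lemma~\ref{lem:stable}, and $V\lesssim q_n$.
We claim that
\begin{equation}\label{eq:claim}
\tau_n=\norm{\tau_n}_1V+O(\rho q_n),\qquad P^{*k}=V+O(\rho q_n).
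\end{equation}
The renewal theorem gives $\norm{S_n}_1\to1/\mu$, so $\norm{\tau_n}_1\to\gamma/\mu$.
Proposition~\ref{prop:RW} gives $P^{*k}\asymp q_n$.
Hence \eqref{eq:claim} implies \eqref{eq:ratio}, on letting $n\to\infty$ and then $\eps\to0$.

We first record a crude bound.
If $N$ variables add up to $x$, then one of them has norm at least $|x|/N$.
Thus the law of the sum of a family with $N$ members and weight at most $t$ is bounded by
\begin{equation}\label{eq:crude}
tN^{d+\alpha}q_1\le tN^{d+\alpha}n^{d/\alpha}q_n .
\end{equation}

\smallskip\noindent\emph{The estimate for $\tau_n$.}
Consider the walk with starting distribution $g/\gamma$ and step distribution $F$.
Let $M_0$ be its starting time, and let $M_1,M_2,\dots$ be the durations of its steps.
Given these times, the displacements are independent and symmetric.
The $i$th step has law $B_{M_i}\lesssim M_iq_1$.
The starting position is $0$ if $M_0=0$, and otherwise has law $\tau_{M_0}/\norm{\tau_{M_0}}_1\lesssim M_0q_1$.
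Recall that $\tau_n(x)/\gamma$ is the probability that this walk visits $(x,n)$.
We discard three events, each determined by the times.
\begin{enumerate}
\item The event $M_0>\eps n$.
By \eqref{eq:insert}, its contribution to $\tau_n$ is at most $2\sum_{i>\eps n}r_i\,\tau_n\le\eps\tau_n$.
\item The event that the steps of duration greater than $m_0$ completed by time $n$ have total duration greater than $\eps n$.
By Markov's inequality and \eqref{eq:insert}, its contribution is at most $12\eps^{-1}\sum_{m>m_0}mf_m\,\tau_n\le12\eps\tau_n$.
\item With $k'=\lceil(1-3\eps)k\rceil$, the event that some $m\le m_0$ occurs fewer than $n_m$ times among $M_1,\dots,M_{k'}$, or that $\sum_{i=1}^{k'}M_i\1_{M_i\le m_0}\ge(1-2\eps)n$.
By Hoeffding's inequality, its probability is exponentially small in $n$.
By \eqref{eq:crude}, its contribution is at most $\eps q_n$.
\end{enumerate}
The discarded contributions add up to $O(\eps q_n)$, so their total mass is $O(\eps)$.

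Suppose that none of the three events occurs and that the walk visits time $n$.
It must take more than $k'$ steps to do so, since otherwise $n<\eps n+\eps n+(1-2\eps)n$.
Given the times, the law of its position at time $n$ is therefore $V*W$, where $W$ collects the starting position and the unused steps.
These account for time at most $5\eps n$, so they form a family of weight $O(\eps n)$.
By Lemma~\ref{lem:stable}, $V*W=V+O(\rho q_n)$.
Averaging over the times proves the first part of \eqref{eq:claim}.

\smallskip\noindent\emph{The estimate for $P^{*k}$.}
This is the law of the total displacement of $k$ steps.
We condition on the labels $M_i\wedge(m_0+1)$ for $1\le i\le k$.
Let $\bar\kappa=\sum_{m>m_0}\kappa_m$.
If $\bar\kappa>0$, a step with label $m_0+1$ has law $\bar\kappa^{-1}\sum_{m>m_0}F_m\lesssim\bar\kappa^{-1}\eps^2q_1$.
Outside an event of exponentially small probability, each label occurs between $1-\eps$ and $1+\eps$ times as often as expected.
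The exceptional event contributes at most $\eps q_n$, by \eqref{eq:crude}.
On its complement, the conditional law is $V*W$, where $W$ comes from a family of weight at most a constant multiple of
\[
\sum_{m\le m_0}m(5\eps\kappa_mk+1)+\eps^2k\lesssim\eps n .
\]
Lemma~\ref{lem:stable} gives the second part of \eqref{eq:claim}.
\end{proof}

\subsection{Finite-range models}

\begin{proof}[Proof of Theorem~\ref{thm:FR}]
Fix a signed coordinate vector $e$ and $\lambda\ge0$, and put $\sigma=\lambda^2L^2$.
For symmetric $\nu\ge0$, let $\psi(\nu)=\sum_x\nu(x)(\cosh(\lambda x\cdot e)-1)$.
If $\nu$ is a probability distribution, then $\sum_x\nu(x)e^{\lambda x\cdot e}=1+\psi(\nu)$, so $1+\psi$ is multiplicative under convolution.

We prove by induction that $\psi(\tau_n)\le e^{2\sigma n}-1$.
We have $1+\psi(D)\le e^{\sigma/2}$.
For $m<n$, the induction hypothesis and \eqref{eq:B} give $1+\psi(B_m)\le1+6(e^{2\sigma m}-1)\le e^{12\sigma m}$.
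Since $12\sqrt\Delta\le\frac12$, every distribution $\nu$ in \eqref{eq:comp} satisfies
\begin{equation}\label{eq:mgf}
1+\psi(\nu)\le e^{\sigma n}.
\end{equation}
By \eqref{eq:Q}, $\psi(\tau_n)\le2(e^{\sigma n}-1)\le e^{2\sigma n}-1$, which completes the induction.

Using \eqref{eq:Q} and \eqref{eq:mgf} with $\lambda=t/(2L^2n)$, we get
\begin{equation}\label{eq:tail}
\sum_{y:\,y\cdot e\ge t}\tau_n(y)\le2e^{-t^2/(4L^2n)}\qquad(t\ge0).
\end{equation}
For $n\ge2$, we use $\tau_n\le\tau_{\lfloor n/2\rfloor}*\tau_{\lceil n/2\rceil}$ and choose $e$ with $x\cdot e=|x|$.
In each term of the convolution, one of the two displacements has $e$-component at least $|x|/2$.
We apply \eqref{eq:tail} to that factor and \eqref{eq:sup} to the other.
Since $\lceil\lfloor n/2\rfloor/2\rceil\ge\lceil n/5\rceil$ for $n\ge2$, this gives \eqref{eq:FRup}.
For $n=1$, \eqref{eq:FRup} follows from $\tau_1\le2D$.

Now suppose that the support of $D$ generates $\Zd$, so that $\Gamma$ has index $1$ or $2$.
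The Gaussian estimates for symmetric, finitely supported random walks \cite[Theorem~5.1]{HSC93}, applied to $D*D$ on $\Gamma$, give $c_1,C_1>0$ such that
\begin{equation}\label{eq:HSC}
\norm{D^{*j}}_\infty\le C_1j^{-d/2},\qquad
D^{*j}(y)\ge c_1j^{-d/2}e^{-C_1|y|^2/j}\quad(j\ge C_1,\ y\in\Gamma_j,\ |y|\le c_1j).
\end{equation}
(Odd $j$ are handled by adding one step.)
The upper bound of \eqref{eq:FR} follows from \eqref{eq:FRup} and \eqref{eq:HSC}.

For the lower bound, write a distribution in \eqref{eq:comp} as $D^{*j}*W$, where $n/2\le j\le n$.
The law $W$ is supported in $\Gamma_{n-j}$ and also satisfies \eqref{eq:mgf}.
It therefore gives mass at least $\frac12$ to $\{|y|\le C_2\sqrt n\}$, for some $C_2=C_2(d,L)$.
If $x\in\Gamma_n$, $|x|\le c_1n/4$ and $n$ is large, then \eqref{eq:HSC} applies to $x-y$ for every such $y$ in the support of $W$.
This gives $(D^{*j}*W)(x)\ge cn^{-d/2}e^{-C|x|^2/n}$.
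The same bound holds for $Q_n$, and \eqref{eq:Q} completes the proof.
\end{proof}

\appendix
\section{An alternating sum over hitting sets}

This appendix contains the elementary cancellation used after \eqref{eq:Kpath}.
All intervals here are intervals of integers.

\begin{lemma}\label{lem:euler}
Let $\mathcal I$ be a collection of nonempty subintervals of a finite interval $J$, and let
\[
\chi(J,\mathcal I)=\sum_{C\subset J}(-1)^{|C|}\,\1\{C\cap I\ne\varnothing\text{ for all }I\in\mathcal I\}.
\]
Then $|\chi(J,\mathcal I)|\le1$.
Moreover, $\chi(J,\mathcal I)=0$ unless the inclusion-minimal members of $\mathcal I$ cover $J$.
\end{lemma}

\begin{proof}
Removing the non-minimal members does not change $\chi$, so we assume that all members are minimal.
If some point of $J$ belongs to no member, then adding it to or removing it from $C$ reverses the sign of a term.
In this case $\chi=0$, which proves the second claim.

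We prove the first claim by induction on $|J|$.
If $J$ is empty, then $\chi=1$.
Otherwise let $J=[a,b]$.
We may assume that $a$ is covered.
By minimality, exactly one member $I_0=[a,c]$ contains $a$, and all other members extend beyond $c$.
The sets $C$ that meet $[a+1,c]$ cancel in pairs under addition or removal of $a$.
The remaining sets that contribute satisfy $C\cap I_0=\{a\}$.
Hence, with $J'=[c+1,b]$,
\[
\chi(J,\mathcal I)=-\chi\bigl(J',\{I\cap J':I\in\mathcal I,\ I\ne I_0\}\bigr),
\]
and the induction hypothesis applies.
\end{proof}

\end{document}
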